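\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\MS}{SS}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lusternik--Schnirelmann theory for Reeb chords]{Lusternik--Schnirelmann theory for Reeb chords of Legendrian submanifolds}
\author{Claude}
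\date{Autonomous unpublished manuscript}

\begin{abstract}
Generating families bound the number of Reeb chords of a Legendrian submanifold of $J^1\R^n$ when the chords are nondegenerate. This paper uses a product to remove that assumption. The cup length of the ring attached to a generating family is a lower bound for the number of distinct chord lengths, and for the ratio of the longest chord to the shortest. In the other direction, every closed Legendrian whose front has at most $m$ sheets can be isotoped to make this ratio at most $m-1+\epsilon$. In each dimension we construct Legendrian spheres for which the number of lengths, the ratio and the number of sheets are arbitrarily large throughout the isotopy class. Thus Takens' dimension bound on the number of critical points has no analogue for Reeb chords.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $J^1\R^n=T^*\R^n\times\R$ carry the contact form $dz-p\,dx$. A Reeb chord of a closed Legendrian submanifold $\Lambda\subset J^1\R^n$ is a nontrivial segment parallel to the $z$-axis with both ends on $\Lambda$. A generating family $F$ for $\Lambda$ turns the chords into critical points of a difference function. Morse theory then gives cohomology groups $GH^*(F)$ and lower bounds for the number of nondegenerate chords \cite{EG,Traynor,FR}. Myer \cite{Myer} defined a product on $GH^*(F)$ by counting gradient flow trees.

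In ordinary critical point theory, the product is what remains useful when nondegeneracy is dropped. By Lusternik and Schnirelmann, a function on a closed manifold has more critical points than the cup length. By Takens \cite{Takens}, a closed connected $n$-manifold always has a function with at most $n+1$ critical points, however large its homology. This paper asks what corresponds to these two facts for Reeb chords.

Write $\spec(\Lambda)\subset(0,\infty)$ for the set of chord lengths, and $\Sigma\subset\R^n\times\R$ for the front of $\Lambda$. Set
\[
\nu(\Lambda)=\#\spec(\Lambda),\qquad
\delta(\Lambda)=\frac{\max\spec(\Lambda)}{\min\spec(\Lambda)},\qquad
m(\Lambda)=\sup_{x\in\R^n}\#\{z\mid (x,z)\in\Sigma\}.
\]
We call $\delta$ the \emph{distortion} and $m$ the \emph{multiplicity}. Let $\nu[\Lambda]$, $\delta[\Lambda]$ and $m[\Lambda]$ be the infima over all Legendrians isotopic to $\Lambda$, with no genericity condition. In particular, every such Legendrian has at least $\nu[\Lambda]$ chords.

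In Section \ref{sec:ring} we attach to a linear-at-infinity generating family $F$ a non-unital graded ring $A^*(F)$. It is the sheaf-theoretic model of generating family cohomology. Its \emph{cup length} $\cl(F)$ is the largest number of elements having nonzero product.

\begin{thm}\label{thm:ineq}
Every closed Legendrian $\Lambda\subset J^1\R^n$ satisfies
\[
\delta[\Lambda]\le m[\Lambda]-1 .
\]
If $\Lambda$ has a linear-at-infinity generating family $F$, then also
\[
\cl(F)\le \nu[\Lambda]\qquad\text{and}\qquad \cl(F)\le\delta[\Lambda].
\]
\end{thm}

\begin{thm}\label{thm:spheres}
For all $n\ge1$ and $k\ge1$ there is a Legendrian $n$-sphere $\Lambda_k\subset J^1\R^n$ with a linear-at-infinity generating family such that
\[
k\le\nu[\Lambda_k]\le 8k+3,\qquad k\le\delta[\Lambda_k]\le 4k+1,\qquad k+1\le m[\Lambda_k]\le 4k+2 .
\]
\end{thm}

So no function of the dimension, or of the diffeomorphism type, bounds the least number of Reeb chords in a Legendrian isotopy class, even when arbitrarily degenerate chords are allowed. For $n\ge2$ the spheres $\Lambda_k$ are smoothly unknotted, yet every front in their Legendrian isotopy class meets some vertical line in $k+1$ points. The examples also show that each inequality of Theorem \ref{thm:ineq} is sharp up to a constant that does not depend on $n$.

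For knots, the multiplicity takes over the role of the dimension in Takens' theorem, and the lower bounds disappear after stabilization.

\begin{thm}\label{thm:knots}
Let $\Lambda\subset J^1\R$ be a Legendrian knot.
\begin{enumerate}
\item If $\Lambda$ has a generic front with at most $m$ strands over each point, then it is Legendrian isotopic to a knot whose chord lengths lie in $\{1,\dots,m-1\}$.
\item Some iterated stabilization of $\Lambda$ is Legendrian isotopic to a knot all of whose chords have the same length.
\end{enumerate}
\end{thm}

Theorem \ref{thm:ineq} is the combination of Corollary \ref{cor:LS} and Proposition \ref{prop:mult}. The other two theorems are proved in Sections \ref{sec:spheres} and \ref{sec:knots}.

Several of the ideas used here come from earlier work. Selecting critical values by cohomology classes, and estimating them on products, goes back in symplectic topology to Viterbo \cite{Viterbo92}. Hanlon, Hicks and Lazarev \cite{HHL} bound the Rouquier dimension of a wrapped Fukaya category by a number of action values, which is the closest result in spirit that we know. Products on linearized contact cohomology were studied in \cite{CEKSW}. The sheaf model of Section \ref{sec:ring} is due to Tamarkin \cite{Tamarkin} and Guillermou--Kashiwara--Schapira \cite{GKS}; see \cite{NRSSZ,Li} for its use with Legendrians. The lemmas of that section are known, and we include proofs to keep track of the product. Li \cite{Li} uses the same persistence module to count nondegenerate chords. Our examples start from the cubic doubling of a generating family used in \cite{ACGK,Fredrich}.

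The scope of the paper is limited in three ways. It does not construct the $A_\infty$ structure proposed in \cite{Myer}. It does not compare the product on $A^*(F)$ with the chain-level product defined there, and no result below depends on such a comparison. Finally, the three invariants of $\Lambda_k$ are determined only up to a constant factor, and for $n\ge2$ we do not know whether $m[\Lambda]$ bounds $\nu[\Lambda]$.

Section \ref{sec:back} collects background. Section \ref{sec:ring} defines the ring and proves its invariance. Section \ref{sec:levels} relates products to chord lengths, and Section \ref{sec:mult} relates chord lengths to fronts. Section \ref{sec:spheres} constructs the spheres $\Lambda_k$, and Section \ref{sec:knots} treats knots.

\section{Background}\label{sec:back}

\subsection{Reeb Chords}
Put $X=\R^n\times\R$. We write $T_c$ for translation by $c$ in the $z$-coordinate, on $X$, on $J^1\R^n$ and on sheaves. For $c>0$ we have $c\in\spec(\Lambda)$ exactly when $T_c\Lambda\cap\Lambda\ne\emptyset$. Since $\Lambda$ is compact, embedded and nowhere tangent to $\partial_z$, the set $\spec(\Lambda)$ is a compact subset of $(0,\infty)$. For the same reason, chord lengths are uniformly bounded below along a Legendrian isotopy. The set $\spec(\Lambda)$ is nonempty by Gromov's theorem that $T^*\R^n$ contains no closed exact Lagrangian \cite{Gromov}.

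We associate to $\Lambda$ the cone
\[
\widehat\Lambda=\{(x,z;-\tau p,\tau)\mid (x,p,z)\in\Lambda,\ \tau>0\}\subset T^*X .
\]

\subsection{Sheaf Background}\label{ssec:sheaves}
Fix a field $\kk$. A sheaf means an object of the bounded derived category of sheaves of $\kk$-vector spaces, and all functors are derived. We denote the microsupport by $\MS$. Let $D_\Lambda$ be the category of compactly supported sheaves on $X$ whose microsupport lies in the union of $\widehat\Lambda$ and the zero section.

We use the following facts from \cite[Section 5.4]{KS}.
\begin{enumerate}
\item[(S1)] Microsupports pull back under submersions. A sheaf whose microsupport lies in the zero section has locally constant cohomology.
\item[(S2)] If $f$ is proper on the support of $\cF$ and $\eta\in\MS(f_*\cF)$, then $f^*\eta\in\MS(\cF)$ at some point of the fiber.
\item[(S3)] If $\MS(\cF)\cap\MS(\cG)$ lies in the zero section, then $\MS(\RHom(\cF,\cG))\subset\MS(\cG)-\MS(\cF)$.
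\item[(S4)] Let $V$ be an open set with smooth boundary, and suppose $\MS(\cG)$ contains no nonzero covector conormal to $\partial V$. Then $\cG\otimes\kk_V\cong\RHom(\kk_{\overline V},\cG)$.
\end{enumerate}

Let $Y$ be a manifold and $\cF$ a sheaf on $Y\times\R$ with $\MS(\cF)\subset\{\tau\ge0\}$. On $Y\times\R\times\R$ put $q(y,z,c)=(y,z-c)$ and $\pr(y,z,c)=(y,z)$. For $a\le b$, restriction to $c=a$ is an isomorphism $\pr_!(q^*\cF)_{\{a\le c\le b\}}\to T_a\cF$. Restriction to $c=b$ therefore gives Tamarkin's morphism $t_{a,b}$ \cite{Tamarkin,GS}, and a distinguished triangle
\begin{equation}\label{eq:triangle}
\pr_!(q^*\cF)_{\{a\le c<b\}}\longrightarrow T_a\cF\xrightarrow{\ t_{a,b}\ }T_b\cF\xrightarrow{+1}.
\end{equation}
These morphisms are natural in $\cF$. They satisfy $t_{b,c}t_{a,b}=t_{a,c}$ and $T_ct_{a,b}=t_{a+c,b+c}$. For the constant sheaf on a slab $\{h_1(y)\le z<h_2(y)\}$, the map $t_{a,b}$ is the identity on each stalk where source and target are both nonzero.

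\begin{thm}[{\cite[Theorem 3.7 and Proposition 3.12]{GKS}}]\label{thm:GKS}
Let $\Lambda_s$, $s\in\R$, be a Legendrian isotopy that is stationary outside $[0,1]$, and let $\cF\in D_{\Lambda_0}$. There is a sheaf $\widetilde\cF$ on $X\times\R$, supported in the product of a compact set with $\R$, with the following properties. Its restriction $\cF_s$ to $X\times\{s\}$ lies in $D_{\Lambda_s}$, and $\cF_0\cong\cF$. Every nonzero covector of $\MS(\widetilde\cF)$ over $X\times\{s\}$ restricts to a point of $\widehat\Lambda_s$.
\end{thm}

\subsection{Generating Family Background}
Let $F:\R^n\times\R^N\to\R$ be smooth, with $0$ a regular value of the fiber derivative $\partial_eF$. It is a \emph{generating family} for $\Lambda$ if $(x,e)\mapsto(x,\partial_xF,F)$ maps $\{\partial_eF=0\}$ diffeomorphically onto $\Lambda$. It is \emph{linear-at-infinity} if it agrees outside a compact set with a nonzero linear function of $e$. With $\pi:X\times\R^N\to X$ the projection, define
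\[
\cF_F=\pi_!\,\kk_{\{F(x,e)\le z\}} .
\]

\begin{lem}\label{lem:gfsheaf}
If $F$ is a linear-at-infinity generating family for $\Lambda$, then $\cF_F\in D_\Lambda$.
\end{lem}

\begin{proof}
For $(x,z)$ outside a compact set, $\{e\mid F(x,e)\le z\}$ is a closed half-space. Its compactly supported cohomology vanishes, so $\cF_F$ has compact support.

We use Tamarkin's estimate for linear projections \cite{Tamarkin}, \cite[Section 1]{GS}: every point of $\MS(\pi_!\cG)$ is a limit of $X$-components of covectors in $\MS(\cG)$ whose $\R^N$-components tend to zero. In our case the nonzero covectors are $\tau(dz-dF)$ at points where $F=z$, with $\tau>0$. Since $\partial_xF$ is bounded, a nonzero limit has $\tau>0$, and so $\partial_eF\to0$ along the sequence. The sequence then stays in a compact set, and its limit lies in $\widehat\Lambda$.
\end{proof}

\section{A Sheaf Approach to the Product}\label{sec:ring}

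\subsection{Setup of $A^*(\cF)$}
For $\cF\in D_\Lambda$ and $c>0$, put
\[
H_c^d(\cF)=\Hom(T_c\cF,\cF[d]).
\]
For $0<a\le b$, precomposition with $t_{a,b}$ gives a map $H^*_b\to H^*_a$. There is an associative product
\begin{equation}\label{eq:product}
H^d_a\otimes H^{d'}_b\to H^{d+d'}_{a+b},\qquad u\cdot v=u[d']\circ T_av .
\end{equation}
Naturality of $t_{a,b}$ shows that the product commutes with these maps.

\begin{defn}\label{def:ring}
Let $A^*(\cF)=\varinjlim_{c\to0^+}H^*_c(\cF)$, with the product induced by \eqref{eq:product}, and let $\iota_c:H^*_c\to A^*(\cF)$ be the canonical maps. The \emph{cup length} $\cl(\cF)$ is the supremum of the $k$ for which some $k$ elements of $A^*(\cF)$ have nonzero product; it is $0$ for the zero ring. For a generating family, set $A^*(F)=A^*(\cF_F)$ and $\cl(F)=\cl(\cF_F)$.
\end{defn}

\begin{rem}
For $\cF_F$, the groups $H^*_c$ are the usual sheaf description of the relative cohomology of sublevel sets of the difference function $F(x,e)-F(x,e')$; compare \cite{Viterbo19,TT,CS}. Thus $A^*(F)$ plays the part of $GH^*(F)$. The additivity of levels in \eqref{eq:product} reflects the identity
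\[
(F(x,e_1)-F(x,e_2))+(F(x,e_2)-F(x,e_3))=F(x,e_1)-F(x,e_3),
\]
on which the flow trees of \cite{Myer} are based. Only Definition \ref{def:ring} is used below.
\end{rem}

\begin{lem}\label{lem:persist}
If $0<a\le b$ and $[a,b]\cap\spec(\Lambda)=\emptyset$, then $H^*_b\to H^*_a$ is an isomorphism.
\end{lem}

\begin{proof}
Let $r:X\times\R\to\R$ be the projection to the $c$-coordinate, and put $\cH=r_*\RHom(q^*\cF,\pr^!\cF)$. Write covectors on $X\times\R$ as $(\xi,\tau,\sigma)$. By (S1), the nonzero covectors of $\MS(q^*\cF)$ have the form $(\xi,\tau,-\tau)$ with $\tau>0$, while those of $\MS(\pr^!\cF)$ have $\sigma=0$. Hence (S3) applies. By (S2), a nonzero covector of $\MS(\cH)$ over $c$ requires a covector $(\xi,\tau)$ that lies in $\widehat\Lambda$ over both $(x,z-c)$ and $(x,z)$. This means that $T_c\Lambda$ meets $\Lambda$. So $\cH$ is constant near $[a,b]$.

By adjunction,
\[
R\Hom\big(\pr_!(q^*\cF)_{\{a\le c<b\}},\cF\big)\cong R\Hom(\kk_{[a,b)},\cH).
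\]
The right side vanishes, because $\cH$ is constant near $[a,b]$ and a half-open interval has no compactly supported cohomology. Now apply $R\Hom(-,\cF)$ to \eqref{eq:triangle}.
\end{proof}

\subsection{Invariance under Legendrian isotopy}

\begin{prop}\label{prop:inv}
In the situation of Theorem \ref{thm:GKS}, the graded rings $A^*(\cF_0)$ and $A^*(\cF_1)$ are isomorphic.
\end{prop}

\begin{proof}
Define $H^*_c(\widetilde\cF)$ and $A^*(\widetilde\cF)$ by the same formulas, on $X\times\R$. Restriction to a slice $X\times\{s_0\}$ commutes with $T_c$, with $t_{a,b}$ and with composition. It therefore gives a ring map $A^*(\widetilde\cF)\to A^*(\cF_{s_0})$. It suffices to show that $H^*_c(\widetilde\cF)\to H^*_c(\cF_{s_0})$ is an isomorphism whenever $c>0$ is smaller than every chord length of every $\Lambda_s$.

For such $c$, the cones $T_c\widehat\Lambda_s$ and $\widehat\Lambda_s$ are disjoint for all $s$. By (S3) and (S2), the direct image $\cH$ of $\RHom(T_c\widetilde\cF,\widetilde\cF)$ on the $s$-line has microsupport in the zero section, so it is constant. No nonzero multiple of $ds$ lies in $\MS(\widetilde\cF)$, so (S4) gives
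\[
R\Hom\big(T_c\widetilde\cF,\ \widetilde\cF\otimes\kk_{\{s>s_0\}}\big)\cong R\Gamma_{[s_0,\infty)}(\R;\cH)=0 .
\]
The same holds for $\{s<s_0\}$. The claim follows by applying $R\Hom(T_c\widetilde\cF,-)$ to the triangle
\[
\widetilde\cF\otimes\kk_{\{s\ne s_0\}}\to\widetilde\cF\to\widetilde\cF\otimes\kk_{\{s=s_0\}}\xrightarrow{+1}.\qedhere
\]
\end{proof}

\section{Products and Chord Lengths}\label{sec:levels}

Fix $\cF\in D_\Lambda$. Each nonzero class selects a chord length.

\begin{defn}
The \emph{level} of a nonzero $u\in A^*(\cF)$ is
\[
\ell(u)=\sup\{c>0\mid u\in\operatorname{im}\iota_c\}.
\]
\end{defn}

\begin{lem}\label{lem:level}
For nonzero $u$ we have $\ell(u)\in\spec(\Lambda)$. If $uv\ne0$, then $\ell(uv)\ge\ell(u)+\ell(v)$.
\end{lem}

\begin{proof}
For large $c$, the sheaves $T_c\cF$ and $\cF$ have disjoint supports, so $H^*_c=0$. Hence $0<\ell(u)<\infty$. Suppose $\ell(u)\notin\spec(\Lambda)$. Since $\spec(\Lambda)$ is closed, there are $0<a<\ell(u)<b$ with $[a,b]\cap\spec(\Lambda)=\emptyset$. Then $u\in\operatorname{im}\iota_a$, and $\operatorname{im}\iota_a=\operatorname{im}\iota_b$ by Lemma \ref{lem:persist}. This contradicts $b>\ell(u)$.

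For the second statement, \eqref{eq:product} shows that $u\in\operatorname{im}\iota_a$ and $v\in\operatorname{im}\iota_b$ imply $uv\in\operatorname{im}\iota_{a+b}$.
\end{proof}

\begin{cor}\label{cor:LS}
For every $\cF\in D_\Lambda$ we have $\cl(\cF)\le\nu[\Lambda]$ and $\cl(\cF)\le\delta[\Lambda]$.
\end{cor}

\begin{proof}
Let $\Lambda'$ be Legendrian isotopic to $\Lambda$, and let $1\le k\le\cl(\cF)$. By Proposition \ref{prop:inv}, there are $\cF'\in D_{\Lambda'}$ and $u_1,\dots,u_k\in A^*(\cF')$ with $u_1\cdots u_k\ne0$. Put $\ell_j=\ell(u_1\cdots u_j)$ and $\ell_0=0$. By Lemma \ref{lem:level}, $\ell_1,\dots,\ell_k$ lie in $\spec(\Lambda')$ and
\[
\ell_j\ge\ell_{j-1}+\min\spec(\Lambda').
\]
So these $k$ lengths are distinct, and $\ell_k\ge k\min\spec(\Lambda')$.
\end{proof}

\section{Chord Lengths and Fronts}\label{sec:mult}

This section applies to all closed Legendrians, with or without generating families. The idea is to stretch a thin layer above the front to unit thickness, and to compress everything else.

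\begin{prop}\label{prop:mult}
Suppose $m(\Lambda)=m<\infty$. For every $\epsilon>0$, $\Lambda$ is Legendrian isotopic to a Legendrian whose chord lengths lie in $[1,m-1+\epsilon]$. In particular, $\delta[\Lambda]\le m[\Lambda]-1$.
\end{prop}

\begin{proof}
For $S\subset X$, write $S_x\subset\R$ for the slice over $x$, and $|S_x|$ for its Lebesgue measure. Let $I_x$ be the convex hull of $\Sigma_x$. Fix $0<h<\min\spec(\Lambda)$. Let $E=\bigcup_{0\le t\le h}T_t\Sigma$, and let $E^\eta$ be its closed $\eta$-neighborhood. The set $E_x$ is a union of at most $m$ intervals of length $h$, and the highest of them meets $I_x$ in a single point. Therefore $|E_x\cap I_x|\le(m-1)h$.

We claim that, for small $\eta$,
\begin{equation}\label{eq:slices}
|E^\eta_x\cap I_x|\le(m-1+\epsilon/2)h\qquad\text{for all }x .
\end{equation}
Otherwise \eqref{eq:slices} fails for sequences $\eta_j\to0$ and $x_j\to x$. Since $\Sigma$ and $E$ are compact, every accumulation point of a sequence $z_j\in E^{\eta_j}_{x_j}\cap I_{x_j}$ lies in $E_x\cap I_x$. So these sets are eventually contained in any given open neighborhood of $E_x\cap I_x$. This contradicts $|E_x\cap I_x|\le(m-1)h$.

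Fix such an $\eta$, and choose $0<\theta<1/h$ with $\theta|I_x|\le\epsilon/2$ for all $x$. Choose a smooth $\rho:X\to[\theta,1/h]$ that equals $1/h$ near $E$ and equals $\theta$ outside $E^\eta$. The maps
\[
\psi_s(x,z)=\Big(x,\ \int_0^z\big(1-s+s\rho(x,t)\big)\,dt\Big),\qquad s\in[0,1],
\]
are diffeomorphisms of $X$ taking graphs to graphs, and $\psi_0$ is the identity. They lift to a contact isotopy $\Psi_s$ of $J^1\R^n$. Put $\Lambda'=\Psi_1(\Lambda)$.

By \eqref{eq:slices}, $\int_{I_x}\rho\,dz\le m-1+\epsilon$. So the front of $\Lambda'$ has height at most $m-1+\epsilon$ over each $x$, and no chord is longer than this.

Now let $0<c\le1$. Because $\rho=1/h$ near $E$, we have $T_c\circ\psi_1=\psi_1\circ T_{ch}$ on a neighborhood of $\Sigma$. The contact lifts of these two maps therefore agree on $\Lambda$, and
\[
T_c\Lambda'\cap\Lambda'=\Psi_1(T_{ch}\Lambda\cap\Lambda)=\emptyset,
\]
since $ch<\min\spec(\Lambda)$. So $\Lambda'$ has no chord of length at most $1$.
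\end{proof}

Lemma \ref{lem:gfsheaf}, Corollary \ref{cor:LS} and Proposition \ref{prop:mult} prove Theorem \ref{thm:ineq}.

\section{Spheres with Long Products}\label{sec:spheres}

Fix $n,k\ge1$, and write $r=|x|$. We take a Legendrian disk whose front zigzags, so that over an annulus it has $k+1$ horizontal sheets at heights $0,\dots,k$, together with $k$ much higher ones. We then double the disk, and let the thickness of the double grow over the annulus until the $k+1$ lower layers overlap. The maps from each layer to the next will have nonzero product.

\subsection{The generating family}\label{ssec:family}
Put $G=k/2+1/4$. We make four choices.

\begin{enumerate}
\item Let $\Phi:\R\to\R$ be a Morse function with critical points $e_0<\dots<e_{2k}$ and critical values
\[
\Phi(e_{2i})=i\quad(0\le i\le k),\qquad \Phi(e_{2i+1})=2k+2+i\quad(0\le i<k).
\]
We require that $\Phi''$ have exactly one zero in each $(e_j,e_{j+1})$ and no others, and that $\Phi'(e)\to\pm\infty$ as $e\to\pm\infty$. Such a function is obtained by prescribing the areas of the $2k$ lobes of $\Phi'$. Note that $\Phi'$ takes each value at most $2k+1$ times. Fix $K>\max_{[e_0,e_{2k}]}|\Phi'|$.

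\item Let $u(r)$ be smooth, equal to $-K$ on $[0,1]$, to $0$ on $[2,4]$ and to $K$ on $[5,\infty)$, with $u'>0$ elsewhere. Put
\[
f(x,e)=\Phi(e)-u(r)e .
\]

\item Let $a_0(r)$ be smooth, equal to $1/4$ on $[0,5/2]\cup[7/2,6]$ and to $-1$ on $[7,\infty)$. We require $a_0'>0$ on $(5/2,3)$, $a_0'<0$ on $(3,7/2)\cup(6,7)$, and $2a_0(3)^{3/2}=G$. Let $r_0\in(6,7)$ be the zero of $a_0$, and put $\bar a=a_0(3)$. For $r\le r_0$, set $g(r)=2a_0(r)^{3/2}$. Thus $g=1/4$ on $[0,5/2]\cup[7/2,6]$, and $\max g=g(3)=G$.

\item Let $D(a,w)$, for $a\in[-1,\bar a]$ and $w\in\R$, be a cut-off cubic. That is, for some $W>0$ we have $D=w$ when $a\le-1/2$ or $|w|\ge W$. Moreover $D=w^3-3aw$ near the parabola $\{w^2=a\}$, and $\partial_wD$ has the same sign as $w^2-a$ everywhere.
\end{enumerate}

It remains to cut off. Choose $L>\max(|e_0|,|e_{2k}|)$ so large that
\begin{equation}\label{eq:L}
|\Phi'(e)|>K+3\sqrt{\bar a}\,(\bar a+1)\quad\text{and}\quad\Phi(e)\ge2k+2\qquad\text{for }|e|\ge L .
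\end{equation}
Let $\kappa:\R\to[0,1]$ be compactly supported, with $\kappa=1$ on $[-L,L]$ and $|\kappa'|\le1$. Put
\[
a(x,e)=-1+\kappa(e)(a_0(r)+1).
\]
Let $\chi_1(x,e)$ be compactly supported and equal to $1$ on $\{a>-1\}$. Let $\chi_2(w)$ be compactly supported and equal to $1$ on $[-W,W]$, with $|\chi_2'|\max|\chi_1f|<1$. Define
\[
F(x,e,w)=\chi_1(x,e)\chi_2(w)f(x,e)+D(a(x,e),w).
\]
This function equals $w$ outside a compact set.

\begin{lem}\label{lem:sphere}
$F$ is a generating family for an embedded Legendrian sphere $\Lambda_k$. Moreover,
\[
\spec(\Lambda_k)\subset\tfrac12\Z\cap[\tfrac12,4k+\tfrac32]\qquad\text{and}\qquad m(\Lambda_k)\le4k+2 .
\]
\end{lem}

\begin{proof}
By the choice of $\chi_2$, the derivative $\partial_wF$ has the same sign as $w^2-a$. Near its zero set, $F=f+w^3-3aw$. There
\[
\partial_eF=\Phi'(e)-u(r)-3w\,\partial_ea,
\]
which by \eqref{eq:L} does not vanish when $w^2=a$ and $|e|\ge L$. So the fiber critical set is
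\[
S=\{\Phi'(e)=u(r),\ w^2=a_0(r)\}.
\]

We check that $S$ is cut out transversely. If $u'=0$, then $u\in\{-K,0,K\}$, and these are regular values of $\Phi'$. Hence the first equation is regular. If $w\ne0$, the second equation has nonzero $w$-derivative. If $w=0$, then $r=r_0$, and the two differentials are nonzero multiples of $de$ and $dr$.

Next we identify $S$. The curve $\{\Phi'(e)=u(r)\}$ in the $(r,e)$ half-plane projects onto an interval of values of $e$, with connected fibers. It is a connected curve with one boundary point, at $r=0$, and it is a graph over $r\le1$ and over $r\ge5$. Its part with $r\le r_0$ is therefore an arc, and rotating this arc in $x$ gives a closed $n$-ball. The set $S$ is the double of this ball, so it is a sphere. Over each $x$ it has at most $2(2k+1)$ points, which bounds the multiplicity.

A point of $S$ has height $z=f-2w^3$. Its slope is radial, with value $-u'e-3a_0'w$. Suppose that two distinct points $(x,e,w)$ and $(x,e',w')$ of $S$ have the same slope, so that
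\[
u'(e-e')+3a_0'(w-w')=0 .
\]
There are three cases.
\begin{itemize}
\item If $r\in(1,2)\cup(4,5)$, then $a_0'=0$ and $u'\ne0$. So $e=e'$, and the heights differ by $2g=1/2$.
\item If $r\in[0,1]\cup[5,r_0]$, then $u=\pm K$ and $u'=0$. So $e=e'$ and $w\ne w'$. This forces $a_0'=0$, and again the heights differ by $1/2$.
\item If $r\in[2,4]$, then $e$ and $e'$ are critical points of $\Phi$. When $w=w'$, the heights differ by a nonzero integer of size at most $3k+1$. When $w\ne w'$, we have $a_0'=0$, so $2g\in\{1/2,\,k+1/2\}$. The heights then differ by an odd multiple of $1/2$, of size at most $4k+3/2$.
\end{itemize}
The difference is never zero, so the Legendrian is embedded, and its chord lengths are as stated.
\end{proof}

\subsection{A nonzero product}
Put $\cF=\cF_F$ and
\[
U=\{2<r<4,\ z<2k+2-G\}\subset X,\qquad Z_i=\{i-g(r)\le z<i+g(r)\}\cap U .
\]

\begin{lem}\label{lem:layers}
$\cF|_U\cong\bigoplus_{i=0}^k\kk_{Z_i}$.
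\end{lem}

\begin{proof}
We push forward first along $w$. Where $a\le0$, the function $F(x,e,\cdot)$ is increasing. Where $a>0$, it has a local maximum $f+2a^{3/2}$ at $w=-\sqrt a$, a local minimum $f-2a^{3/2}$ at $w=\sqrt a$, and no other critical point. So $\{w\mid F\le z\}$ is a closed half-line, together with a compact interval exactly when $(x,z,e)$ lies in
\[
Z=\{a>0,\ f-2a^{3/2}\le z<f+2a^{3/2}\}.
\]
The union of the compact intervals is open in $\{F\le z\}$, being cut out by $a>0$, $w>-\sqrt a$ and $z<f+2a^{3/2}$. It maps properly onto $Z$. The half-lines have no compactly supported cohomology. Hence the pushforward along $w$ is $\kk_Z$.

Over $U$ we have $f=\Phi$. By \eqref{eq:L}, the set $Z$ has no point over $U$ with $|e|\ge L$. So, over $U$,
\[
Z=\{\Phi\le z+g\}\setminus\{\Phi\le z-g\}.
\]
Since $z+g<2k+2$, both sublevel sets avoid the local maxima of $\Phi$. Each splits into $k+1$ pieces, one around each minimum $e_{2i}$. The $i$-th piece of $\{\Phi\le z\pm g\}$ maps properly onto $\{z\pm g\ge i\}$, with compact intervals as fibers. Therefore the $i$-th piece of $Z$ pushes forward to the kernel of the surjection $\kk_{\{z\ge i-g\}}\to\kk_{\{z\ge i+g\}}$, which is $\kk_{Z_i}$.
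\end{proof}

\begin{prop}\label{prop:long}
$\cl(F)\ge k$.
\end{prop}

\begin{proof}
For $0\le i<k$, let
\[
W_i=T_{1/4}Z_i\cap Z_{i+1}=\{i+1-g\le z<i+\tfrac14+g\}\cap U .
\]
This set is closed in $T_{1/4}Z_i$ and open in $Z_{i+1}$. Lemma \ref{lem:layers} therefore gives morphisms on $U$
\begin{equation}\label{eq:layermaps}
(T_{1/4}\cF)|_U\to\kk_{T_{1/4}Z_i}\to\kk_{W_i}\to\kk_{Z_{i+1}}\to\cF|_U .
\end{equation}

A point of $W_i$ has $2g>3/4$, so $5/2<r<7/2$. It also has $z<k+G<2k+2-G$. Thus the closure of $W_i$ in $X$ is a compact subset of $U$. With $j:U\to X$ the inclusion, it follows that $j_!\kk_{W_i}\cong j_*\kk_{W_i}$. By adjunction, the two halves of \eqref{eq:layermaps} extend to morphisms $T_{1/4}\cF\to j_*\kk_{W_i}$ and $j_!\kk_{W_i}\to\cF$ on $X$. Their composite is a class $v_i\in H^0_{1/4}(\cF)$ that restricts to \eqref{eq:layermaps} on $U$.

Let $v=v_{k-1}\cdots v_0\in H^0_{k/4}$. For $0<c\le k/4$, the image of $v$ in $H^0_c$ has over $U$ the component
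\[
\kk_{T_cZ_0}\to\kk_{T_{k/4}Z_0}\to\kk_{T_{(k-1)/4}Z_1}\to\dots\to\kk_{Z_k}.
\]
Consider a point with $r=3$ and $z=k/2$. Over $r=3$, each slab in this chain is an interval $[b-G,b+G)$ with $0\le b\le k$. Since $G>k/2$, all of them contain $k/2$. Each map in the chain is then the identity on the stalk at this point. So the image of $v$ in $H^0_c$ is nonzero for all small $c$, and
\[
\iota_{1/4}(v_{k-1})\cdots\iota_{1/4}(v_0)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Theorem \ref{thm:ineq} and Proposition \ref{prop:long} give $\nu[\Lambda_k]\ge k$, $\delta[\Lambda_k]\ge k$ and $m[\Lambda_k]\ge k+1$. Lemma \ref{lem:sphere} gives $\nu[\Lambda_k]\le8k+3$ and $m[\Lambda_k]\le4k+2$. Proposition \ref{prop:mult} then gives $\delta[\Lambda_k]\le4k+1$.
\end{proof}

\section{Legendrian Knots}\label{sec:knots}

\subsection{Integer chord lengths}

\begin{proof}[Proof of Theorem \ref{thm:knots}(1)]
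Cut the front into vertical strips, each containing one crossing or one cusp. We redraw it with the same combinatorics, which does not change the Legendrian isotopy class. Along the boundary of each strip, the strands will be horizontal and at heights $1,\dots,j$, for some $j\le m$.

In a strip with a crossing, the two strands involved exchange heights. In the interior of the strip one has positive slope and the other negative slope. All other strands are horizontal.

Suppose a strip has a left cusp just above the $i$-th strand. In its left half, the strands above the $i$-th rise together by $2$, with positive slope in the interior. In its right half, the old strands are horizontal. The two new strands leave a cusp at height $i+1/2$ with positive slope, and rise to heights $i+1$ and $i+2$. Their slopes stay positive, with the upper strand the steeper, until they reach the boundary. Right cusps are drawn as mirror images.

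Two distinct points of the front over the same $x$ now have equal slopes only if both are horizontal at integer heights, or both lie on strands rising together. In either case their heights differ by an element of $\{1,\dots,m-1\}$.
\end{proof}

\begin{rem}
The Legendrian $(2,2j+1)$ torus knots of maximal Thurston--Bennequin invariant have fronts with four strands, so they satisfy $\nu,\delta\le3$. The rank of their generating family cohomology grows with $j$. Hence the cup length in Theorem \ref{thm:ineq} cannot be replaced by the rank.
\end{rem}

\subsection{Stabilization}
Suppose the Lagrangian projection of $\Lambda$ has only transverse double points, and let $h$ be the vector of chord lengths. At each crossing, two opposite corners are positive and the other two are negative. By Stokes' theorem, each bounded region $P$ of the diagram has area
\[
a_P(h)=\sum_{\text{corners of }P}\pm h_c,
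\]
where $c$ is the crossing at the corner. The following converse is standard; compare \cite{Chekanov}.

\begin{lem}\label{lem:heights}
If $h'$ has positive entries and $a_P(h')>0$ for every bounded region $P$, then $\Lambda$ is Legendrian isotopic to a knot with the same diagram and with chord lengths $h'$.
\end{lem}

\begin{proof}
Put $h_s=(1-s)h+sh'$. All entries of $h_s$ and all $a_P(h_s)$ are positive. By Moser's theorem, there is a planar isotopy of the diagram along which each bounded region $P$ has area $a_P(h_s)$.

Regard the diagram as a connected graph. Assigning to each loop in it the signed sum of the jumps $h_s$ at its corners defines a cohomology class. By Stokes' theorem, this class agrees with that of $p\,dx$ on the boundary of each bounded region, and these boundaries generate the first homology. So $p\,dx$ has a primitive $z$ on the knot whose two values at each crossing differ by the corresponding entry of $h_s$. These lifts are embedded, and they give the required isotopy.
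\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knots}(2)]
In the Lagrangian projection, a stabilization adds a small loop to an edge, on whichever side we choose. Suppose the edge separates regions $P$ and $Q$, and the loop is placed in $Q$. The new crossing has one positive corner inside the loop, one positive corner in $P$, and two negative corners in $Q$. Let $\mathbf 1$ denote the vector with all entries $1$. The move creates a region with $a(\mathbf 1)=1$, increases $a_P(\mathbf 1)$ by $1$, and decreases $a_Q(\mathbf 1)$ by $2$.

Treat the bounded regions of the original diagram in decreasing order of their distance, in the dual graph, from the unbounded region. For each $P$, choose an edge shared with a region $Q$ closer to the unbounded one. Add loops along this edge, placed in $Q$, until $a_P(\mathbf 1)>0$. Later steps place loops only in regions closer to the unbounded one than $P$, so they do not change $a_P(\mathbf 1)$. At the end every bounded region has $a(\mathbf 1)>0$, and Lemma \ref{lem:heights} applies with $h'=\mathbf 1$.
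\end{proof}

\end{document}
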